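# OSCILLATION AND NORMALITY OF DISTANCES IN RANDOM TRIES

Claude

*Autonomous unpublished manuscript*

We study $\Delta_{n,k}$, the number of edges in the subtree spanned by $k$ randomly selected keys in a random trie on $n$ keys. For fixed $k$ and any nonatomic key distribution, no centering makes $\Delta_{n,k}$ converge in distribution. For unbiased letters we identify all the limit points and approximate the distance between two keys at the optimal total variation rate $1/n$. For biased letters we show that oscillation survives in the point probabilities, except under an explicit arithmetic condition. Finally, for every memoryless source, $\Delta_{n,k}$ is within $O(k^{-1/2})$ of a discretized normal law in total variation, uniformly in $n\ge k$.

**1. Introduction.** Data that come as strings of symbols are often stored in a *trie*, a tree that separates the strings by their prefixes. The distance between two stored keys measures the cost of passing from one to the other. More generally, the size of the subtree connecting $k$ keys, called their *Steiner distance*, measures the cost of reaching all of them.

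Let $\Delta_{n,k}$ be the Steiner distance of $k$ random keys among $n$, and put $\Delta_n=\Delta_{n,2}$. Christophi and Mahmoud [2] proved for unbiased bits that $\Delta_n-\lfloor2\lg n\rfloor$ has no limit distribution (lg stands for $\log_2$). They expanded its moment generating function near the origin, with error $O(n^{-1/2}\lg n)$, and showed that it moves between two envelopes. Aguech, Lasmar and Mahmoud [1] proved that, for biased bits, $\Delta_n$ satisfies a central limit theorem.

Several related parameters have been analyzed. The depth of one key is treated in [6, 14], and its rounded Gumbel approximation in total variation is given in [9]. A periodic factor in the local law of the depth for biased bits appears in [13]. The size of the trie, essentially the case $k=n$, is asymptotically normal [7, 11], and so is the Wiener index [5]. Steiner distances of a fixed number of nodes in binary search trees are studied in [12]. We know of no earlier distributional result for tries that covers all $k$ between $2$ and $n$.

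Our results are as follows. First, the nonconvergence found in [2] holds for *every* nonatomic key distribution, every fixed $k$ and every centering. Whenever the centered distance is tight, it has a continuum of limit laws.

Second, in the model of [2] these laws are explicit. Let $\xi_1,\xi_2$ be standard exponential, let $\mathbf P(J=j)=2^{-j-1}$ for $j\ge0$, and take the three variables independent. Then
$$\frac{1}{2e^2n}\le d_{TV}\Big(\Delta_n,\ \Big\lceil\lg\frac n{\xi_1}\Big\rceil+\Big\lceil\lg\frac n{\xi_2}\Big\rceil-2J\Big)\le\frac{20}{n}.$$

Third, bias usually does not remove the oscillation. We prove a local limit theorem with an explicit oscillating factor. For bit probabilities $p\le q$, the distance $\Delta_n$ is asymptotically normal in total variation if and only if $p^r=q^{r+1}$ for some integer $r\ge1$.

Fourth, increasing the number of selected keys always removes it. For every memoryless source on a finite alphabet, and $k_0\le k\le n$,
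$$\sum_j\Big|\mathbf P(\Delta_{n,k}=j)-\frac{e^{-(j-\mu)^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}\Big|\le\frac C{\sqrt k},$$
where $\mu$ and $\sigma^2$ are the mean and variance, and $k_0$ and $C$ depend only on the source. Thus, in the model of [2], normality in total variation holds exactly when $k\to\infty$, however slowly.

Section 2 defines tries and fixes the notation. Section 3.1 treats arbitrary sources. Section 3.2 decouples the depths of the selected keys, and Sections 3.3 and 3.4 apply this to unbiased and biased letters. Section 3.5 derives the moment generating function for large $k$, and Section 3.6 inverts it and states the resulting classification. Section 4 discusses the scope of the results. Two longer estimates are proved in Appendixes A and B.

**2. Tries.** Keys are infinite words over an alphabet of $m\ge2$ letters. We write $X|_j$ for the prefix of $X$ of length $j$. In the trie $\mathcal T_n$ of distinct keys $X_1,\dots,X_n$, the *internal nodes* are the words that are prefixes of at least two keys. The *leaf* of $X_i$ is its shortest prefix shared with no other key, and the length $D_{n,i}$ of that prefix is the *depth* of $X_i$.

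The keys are independent, with a common nonatomic law called the *source*. We let $p(w)$ be the probability that a key begins with the word $w$. By exchangeability we may take the selected keys to be $X_1,\dots,X_k$, where $2\le k\le n$. We call them *marked*, and the other $b=n-k$ keys *unmarked*.

Inserting the unmarked keys only lengthens the paths leading to the marked leaves. Hence
$$\Delta_{n,k}=\sum_{i=1}^kD_{n,i}-\Omega_k,\qquad \Omega_k:=\sum_{i=1}^kD_{k,i}-\Delta_{k,k},\tag{1}$$
where $\Omega_k$ depends only on $\mathcal T_k$. If $J_k$ is the length of the longest common prefix of the marked keys, then $\Omega_2=2J_2$.

Let $I_{i,j}$ be the number of internal nodes with a marked descendant in a trie of $i$ marked and $j$ unmarked keys. Counting the vertices of the spanned subtree gives
$$\Delta_{n,k}=k-1+I_{k,b}-J_k.\tag{2}$$

For example, take $k=2$ and the keys $0010\ldots$, $0111\ldots$, $0011\ldots$, $1000\ldots$. The marked leaves are $0010$ and $01$. Here $J_2=1$, $I_{2,2}=4$ and $\Delta_4=4$.

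A source is *memoryless* if its letters are independent, with fixed probabilities $p_a>0$. We denote their extremes by $p_{\min}$ and $p_{\max}$. For a random key $X$, the sequence $W_j=-\ln p(X|_j)$ is then a random walk. Its steps have mean $h$, the entropy, and variance $v$. The source is *unbiased* if $v=0$, that is, if all $p_a=1/m$. Put
$$\mathcal F=\{\omega\in\mathbb R: p_a^{-\mathrm i\omega}\text{ does not depend on }a\}.$$
For $\omega\in\mathcal F$, call the common value $u_\omega$. The *resonance group* of the source is $\mathcal R=\{u_\omega:\omega\in\mathcal F\}$. For an unbiased source, $\mathcal R$ is the unit circle. For a biased source, $\mathcal F$ is either $\{0\}$ or $(2\pi/d)\mathbb Z$, where $d$ is the maximal span of the steps of the walk.

Throughout, $\xi,\xi_1,\xi_2,\dots$ are independent standard exponential variables, independent of the keys. The variable
$$\delta(\lambda)=\min\{j\ge0:\lambda p(X|_j)\le\xi\}$$
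is distributed as the depth of $X$ among a Poisson($\lambda$) number of other keys; this representation is used in [10].

We write $\|\cdot\|$ for the norm of $\ell^1(\mathbb Z)$, and $g_{\mu,\sigma}$ for the $N(\mu,\sigma^2)$ density restricted to $\mathbb Z$. A sequence of integer variables $Z_n$ is *locally normal* if $\|\mathbf P(Z_n=\cdot)-g_{\mu_n,\sigma_n}\|\to0$ for some $\mu_n$ and some $\sigma_n\to\infty$. The positive constants $c,C$ depend only on the source and may change from line to line.

**3. Distribution of the random distance.**

3.1. *Arbitrary sources.* The distance tends to infinity, yet one insertion rarely changes it. These two facts already force oscillation.

THEOREM 1. *Fix a nonatomic source, an integer $k\ge2$ and real numbers $a_n$. If $\Delta_{n,k}-a_n$ is tight, it has continuum many subsequential limit laws, no two of which are translates. In particular, $\Delta_{n,k}-a_n$ never converges in distribution.*

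PROOF. Let $F_n(j)=\mathbf P(\Delta_{n,k}\le j)$. Inserting $X_{n+1}$ decreases no depth, and it increases the depth of at most one of the $n$ keys present. By exchangeability and (1),
$$0\le F_n(j)-F_{n+1}(j)\le k/n.$$
Almost surely every prefix of $X_1$ has positive probability, so $\Delta_{n,k}\to\infty$.

Fix $q\in(0,1)$, and let $n_j$ be the least $n$ with $F_n(j)\le q$. Then $n_j\to\infty$ and $F_{n_j}(j)\to q$. Tightness forces $j-a_{n_j}$ to be bounded. Along a subsequence, therefore, $j-a_{n_j}$ converges and $\Delta_{n_j,k}-j$ converges in law to an integer variable $Z$ with $\mathbf P(Z\le0)=q$.

Thus every $q\in(0,1)$ is a value of the distribution function of some lattice limit law. Such a function takes countably many values, and translation does not change them. The claim follows. □

3.2. *Decoupling the depths.* The next lemma rests on a comparison of uniform spacings with exponential variables, in the manner of Diaconis and Freedman [3].

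LEMMA 1. *Let $n\ge2k$ and $D_i^*=\min\{j\ge D_{k,i}:np(X_i|_j)\le\xi_i\}$. For every source, the conditional laws of $(D_{n,i})_{i\le k}$ and $(D_i^*)_{i\le k}$, given the marked keys, are within total variation distance $4k^2/n$.*

PROOF. If $j_i\ge D_{k,i}$ for all $i\le k$, none of the words $X_i|_{j_i}$ is a prefix of another. Hence
$$\mathbf P(D_{n,i}\le j_i\text{ for all }i\le k\mid X_1,\dots,X_k)=\Big(1-\sum_ip(X_i|_{j_i})\Big)^b.$$
Let $V=(V_1,\dots,V_k)$ have density $b(b-1)\cdots(b-k+1)n^{-k}(1-s/n)^{b-k}$ on the set where all $v_i>0$ and $s=\sum v_i<n$. Then
$$\mathbf P(V_i\ge v_i\text{ for all }i)=(1-s/n)_+^b.$$
So replacing $\xi_i$ by $V_i$ in the definition of $D_i^*$ gives the exact law of the depths.

The likelihood ratio $r$ of $V$ with respect to $(\xi_i)_{i\le k}$ is at most $e^{s-(b-k)s/n}=e^{2ks/n}$. The total variation distance between these two vectors is therefore
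$$\mathbf E\Big(1-\frac1{r(V)}\Big)_+\le\frac{2k}n\sum_i\mathbf EV_i=\frac{2k^2}{b+1}\le\frac{4k^2}n.\qquad\square$$

3.3. *Unbiased letters.* For real $x$, define
$$Y_k(x)=\sum_{i=1}^k\lceil x-\log_m\xi_i\rceil-\Omega_k.$$
The $k+1$ terms are independent, $Y_k(x+1)=Y_k(x)+k$, and
$$\mathbf P(\lceil x-\log_m\xi\rceil\le j)=\exp(-m^{x-j}).$$
For $k=2$ we have $\Omega_2=2J_2$, with $\mathbf P(J_2\ge j)=m^{-j}$.

THEOREM 2. *Let the source be unbiased.*

(i) *For $2\le k\le n$, we have $d_{TV}(\Delta_{n,k},Y_k(\log_mn))\le5k^2/n$. For $k=2$ this distance is at least $1/(e^2mn)$.*

(ii) *For fixed $k$, the subsequential limits of $\Delta_{n,k}-k\lfloor\log_mn\rfloor$ are exactly the laws of $Y_k(\theta)$, $0\le\theta\le1$. No two of those with $\theta<1$ are translates.*

(iii) *For $m=2$, the subsequential limits of $\Delta_n-\lfloor2\lg n\rfloor$ are exactly the laws of $Y_2(\theta)$, $0\le\theta\le\frac12$, and of $Y_2(\theta)-1$, $\frac12\le\theta\le1$.*

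PROOF. For the upper bound we may assume $n\ge2k$. Here
$$D_i^*=\max\{D_{k,i},\lceil\log_m(n/\xi_i)\rceil\}.$$
The first entry exceeds the second only if another marked key shares at least $\log_m(n/\xi_i)$ initial letters with $X_i$. This has probability at most $(k-1)\mathbf E\xi_i/n$. Sum over $i$, and apply Lemma 1 and (1).

For the lower bound, note that $\Delta_n\ge2$. On the other hand, $Y_2(\log_mn)\le0$ when $\xi_1,\xi_2\ge1$ and $J_2\ge\lceil\log_mn\rceil$. That event has probability at least $1/(e^2mn)$.

The law of $Y_k(x)$ is continuous in $x$, and the fractional parts of $\log_mn$ are dense in $[0,1]$. With (i), this identifies the limits in (ii) and (iii).

Finally, suppose $Y_k(\theta')$ has the law of $Y_k(\theta)+j$; necessarily $j$ is an integer. The characteristic function $M_x$ of $\lceil x-\log_m\xi\rceil$ is real analytic. Near $t=0$ we may cancel the factor due to $\Omega_k$ and take $k$th roots, which gives
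$$M_{\theta'}(t)=e^{\mathrm ijt/k}M_\theta(t).$$
This identity extends to all real $t$, and $t=2\pi$ shows that $k$ divides $j$. Hence $M_{\theta'}=M_{\theta+j/k}$. So $\theta'=\theta+j/k$, and $\theta'=\theta$ if both lie in $[0,1)$. □

3.4. *Biased letters.* Let the source be memoryless, with $v>0$. For $j\ge1$,
$$\mathbf P(\delta(\lambda)=j)=\mathbf Ef(W_{j-1}-\ln\lambda),\qquad f(y)=\sum_ap_a\exp(-p_ae^{-y})-\exp(-e^{-y}).$$
The function $f$ is smooth and decays exponentially. The substitution $s=e^{-y}$ gives
$$\hat f(\omega):=\int_{\mathbb R} f(y)e^{-\mathrm i\omega y}dy=\Gamma(\mathrm i\omega)\Big(\sum_ap_a^{1-\mathrm i\omega}-1\Big),\qquad\hat f(0)=h.$$

Let $\varphi_j$ be the $N(jh,jv)$ density. We use two classical local limit theorems, both uniform in $x$.

- If $\mathcal F=\{0\}$, then $\mathbf P(x<W_j\le x+y)=y\varphi_j(x)+o(j^{-1/2})$ for each fixed $y>0$ (Stone [16]).
- If $\mathcal F=(2\pi/d)\mathbb Z$, then $\mathbf P(W_j=x)=d\varphi_j(x)+o(j^{-1/2})$ on the coset of $d\mathbb Z$ carrying $W_j$ ([4], Section XV.5).

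In both cases every unit interval has probability $O(j^{-1/2})$, so we may integrate $f$. Using Poisson summation in the second case, we obtain, uniformly in $x$,
$$\mathbf Ef(W_j-x)=\varphi_j(x)\sum_{\omega\in\mathcal F}\hat f(\omega)u_\omega^je^{-\mathrm i\omega x}+o(j^{-1/2}).\tag{3}$$

Set $A_0=1$ and $A_\omega=\Gamma(\mathrm i\omega)(1-u_\omega^{-1})/h$ for $\omega\in\mathcal F\setminus\{0\}$. These coefficients are absolutely summable. For $u\in\mathcal R$, put
$$\gamma_\lambda(u)=\sum_{\omega\in\mathcal F:\,u_\omega=u}A_\omega\lambda^{-\mathrm i\omega}.$$
Note that $\gamma_\lambda(1)=1$. Let $g_\lambda$ denote $g_{\mu,\sigma}$ with $\mu=h^{-1}\ln\lambda$ and $\sigma^2=vh^{-3}\ln\lambda$. Apply (3) in the range $j-\mu=O(\sigma)$, and use Lemma 4 of Appendix A for the tails. As $\lambda\to\infty$, this yields
$$\sum_j\Big|\mathbf P(\delta(\lambda)=j)-g_\lambda(j)\sum_{u\in\mathcal R}\gamma_\lambda(u)u^j\Big|\to0.\tag{4}$$
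For bits, this is a form of the local law of the depth in [13]. We now determine how much of its oscillation passes to the distance.

THEOREM 3. *Let the source be memoryless and biased, and fix $k\ge2$. With $\mu_n=kh^{-1}\ln n$ and $\sigma_n^2=kvh^{-3}\ln n$,*
$$\sum_j\Big|\mathbf P(\Delta_{n,k}=j)-g_{\mu_n,\sigma_n}(j)\sum_{u\in\mathcal R}\gamma_n(u)^k\,\mathbf E[u^{\Omega_k}]\,u^j\Big|\to0.\tag{5}$$
*Consequently, $\Delta_{n,k}$ is locally normal if and only if $\mathbf E[u^{\Omega_k}]=0$ for every $u\in\mathcal R\setminus\{1\}$.*

PROOF. Condition on $\mathcal T_k$, with leaves $w_1,\dots,w_k$. The variables $D_i^*$ are then independent, and $D_i^*$ has the law of $|w_i|+\delta(np(w_i))$.

For $\omega\in\mathcal F$ we have $p(w)^{-\mathrm i\omega}=u_\omega^{|w|}$, and hence
$$\gamma_{np(w)}(u)\,u^{j-|w|}=\gamma_n(u)\,u^j.$$
Bounded changes in its mean and variance alter $g_n$ by $o(1)$ in norm. By (4), each $D_i^*$ therefore has probability function $g_n(j)\sum_u\gamma_n(u)u^j$, up to $o(1)$ in norm.

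Let $g,g'$ be discretized normal densities with variances tending to infinity, and let $|u|=|u'|=1$. If $u\ne u'$, summation by parts bounds the norm of the convolution of $g(j)u^j$ with $g'(j)u'^j$ by
$$\frac{\|\nabla g\|\,\|g'\|+\|g\|\,\|\nabla g'\|}{|u-u'|}=o(1),$$
where $\nabla$ is the difference operator. If $u=u'$, the convolution is $u^j(g*g')(j)$, and $g*g'$ is within $o(1)$ of the discretized normal density with the summed mean and variance.

Since $\sum|A_\omega|<\infty$, dominated convergence shows that $\sum_iD_i^*$ has probability function
$$g_{\mu_n,\sigma_n}(j)\sum_u\gamma_n(u)^ku^j,$$
up to $o(1)$ in norm. Subtract $\Omega_k$, which is constant under our conditioning, and average over $\mathcal T_k$. Lemma 1 and (1) now give (5).

The stated condition is sufficient by (5). For necessity, fix $u\in\mathcal R\setminus\{1\}$. Summation by parts shows that $\sum_jg_{\mu,\sigma}(j)z^j\to0$ as $\sigma\to\infty$, for each $z\ne1$ on the unit circle. Thus (5) implies
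$$\mathbf E[u^{-\Delta_{n,k}}]=\gamma_n(u)^k\,\mathbf E[u^{\Omega_k}]+o(1),\tag{6}$$
while local normality would make the left side tend to zero. But $\gamma_n(u)$ is the value at $\ln n$ of a continuous $d$-periodic function with a nonzero Fourier coefficient. As $\ln n$ is dense modulo $d$, we have $\limsup|\gamma_n(u)|>0$. □

3.5. *The moment generating function.* Lemma 1 gives no information once $k$ is of order $\sqrt n$. To cover all $k$, we poissonize the marked and unmarked keys separately. From now on the source is memoryless, biased or not. Put
$$\rho=\frac nk,\qquad\kappa=\frac{\ln\rho}h,\qquad L=1+v\ln\rho,\qquad Z_{i,j}=\frac{I_{i,j}+(m-1)^{-1}-\kappa i}{\sqrt L},$$
and define
$$F(x,y;t)=e^{-x-y}\sum_{i,j\ge0}\frac{x^iy^j}{i!\,j!}\,\mathbf Ee^{tZ_{i,j}}.$$
Let $\mathcal D_\varepsilon$ be the set of $(x,y)\in\mathbb C^2$ with $|x-k|\le\varepsilon k$ and $|y-b|\le\varepsilon\sqrt{nk}$.

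LEMMA 2. *There is $\eta>0$, depending only on the source, such that for complex $|t|\le\eta$ the function $F$ is entire in $(x,y)$ and satisfies the following.*

(i) *On $\mathcal D_{1/4}$ we have $F=e^G$, where $G$ is analytic in $(x,y,t)$ and $|G|\le Ck|t|$.*

(ii) *If $(|x|,|y|)\in\mathcal D_{1/8}$ and $(x,y)\notin\mathcal D_{1/4}$, then $\Lambda:=|x|+|y|-\Re(x+y)$ is at least $k/144$, and*
$$|e^{x+y}F(x,y;t)|\le e^{|x|+|y|-\Lambda/8}.$$

The proof is in Appendix A. We now depoissonize by a saddle point argument in the spirit of Jacquet and Szpankowski [8]. The Poisson kernel is kept exact, so that $b$ may be small or zero.

PROPOSITION 1. *Let $I=I_{k,b}$ have mean $\mu$ and variance $\sigma^2$. For $k$ sufficiently large, uniformly in $n\ge k$, we have $\sigma^2\le CkL$ and, for complex $|t|\le k^{-1/3}$,*
$$\mathbf Ee^{t(I-\mu)/\sqrt L}=e^{\sigma^2t^2/(2L)}\big(1+O(k^{-1/2}+k|t|^3)\big).$$

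PROOF. On $\mathcal D_{1/4}$, write
$$G(x,y;t)=G(k,b;t)+\alpha(x-k)+\beta(y-b)+R.$$
Cauchy's estimates and Schwarz's lemma give
$$|\alpha|\le C|t|,\qquad|\beta|\le C|t|\sqrt{k/n},\qquad|R|\le Ck|t|\Big(\frac{|x-k|^2}{k^2}+\frac{|y-b|^2}{nk}\Big).$$
We extract the coefficient of $x^ky^b$ along the circles
$$x=\frac{ke^{\mathrm is}}{1+\alpha},\qquad y=\frac{be^{\mathrm ir}}{1+\beta},\qquad s,r\in[-\pi,\pi].$$
With the convention $0^0=1$, which covers $b=0$,
$$\mathbf Ee^{tZ_{k,b}}=\iint\frac{k!\,b!}{4\pi^2}\,\frac{e^{x+y}F(x,y;t)}{x^ky^b}\,ds\,dr.\tag{7}$$
On these circles $(|x|,|y|)\in\mathcal D_{1/8}$, and
$$|x-k|\le Ck(|s|+|t|),\qquad|y-b|\le C\big(b|r|+|t|\sqrt{nk}\big).\tag{8}$$

Where $(x,y)\in\mathcal D_{1/4}$, the integrand in (7) equals $e^{S+R}\mathcal K$, with
$$S=G(k,b;t)+k\big(\ln(1+\alpha)-\alpha\big)+b\big(\ln(1+\beta)-\beta\big),$$
$$\mathcal K=\frac{k!\,b!}{4\pi^2k^kb^b}\exp\big(k(e^{\mathrm is}-\mathrm is)+b(e^{\mathrm ir}-\mathrm ir)\big).$$
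The integral of $\mathcal K$ over the whole square is $1$. Put $Q=ks^2+br^2$. Stirling's formula gives $|\mathcal K|\le C\sqrt{k(b+1)}\,e^{-Q/5}$, and (8) gives $|R|\le C|t|Q+Ck|t|^3$. Hence, over this part of the square,
$$\iint|\mathcal K|\,|e^R-1|\,ds\,dr\le C(|t|+k|t|^3).$$

On the remaining part, (8) forces $Q\ge ck$, so the integral of $|\mathcal K|$ there is $O(e^{-ck})$. By Lemma 2(ii) and the bound $k|\alpha|^2+b|\beta|^2\le Ck|t|^2$, the integrand of (7) there has modulus at most
$$C\sqrt{k(b+1)}\,e^{Ck|t|^2-\Lambda/8}.$$
We have both $\Lambda\ge k/144$ and $\Lambda\ge c\big(k(\arg x)^2+b(\arg y)^2\big)$. So this part also contributes $O(e^{-ck})$.

The function $S(t)$ is analytic on a fixed disk, where $|S|\le Ck|t|$. Therefore $S=s_1t+s_2t^2+O(k|t|^3)$, with $|s_2|\le Ck$. Since $|t|\le k^{-1/2}+k|t|^3$, we obtain
$$\mathbf Ee^{tZ_{k,b}}=e^{s_1t+s_2t^2}\big(1+O(k^{-1/2}+k|t|^3)\big).$$
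For $|t|\le k^{-1/2}$, the logarithm of the last factor is analytic and $O(k^{-1/2})$. Cauchy's estimates give
$$\mathbf EZ_{k,b}=s_1+O(1),\qquad\sigma^2/L=\mathbf{Var}\,Z_{k,b}=2s_2+O(\sqrt k).$$
Substitute these values, and use $|t|+\sqrt k|t|^2\le2(k^{-1/2}+k|t|^3)$. □

3.6. *The transition to normality.* Proposition 1 controls the low frequencies. For the others we extract independent uniform summands, a variant of the Bernoulli part decomposition of McDonald [15].

LEMMA 3. *For $k$ sufficiently large and all $n\ge k$, there are integers $N\ge ck$ and $\ell\ge2$, with $c\sqrt L\le\ell\le C\sqrt L$, having the following property. On an enlarged probability space there is an event $\mathcal E$, with $\mathbf P(\mathcal E^c)\le Ce^{-ck}$, given which $I_{k,b}$ has the law of*
$$I'+U_1+\cdots+U_N.$$
*The summands are independent, and each $U_i$ is uniform on $\{0,\dots,\ell-1\}$.*

The proof is in Appendix B.

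THEOREM 4. *For every memoryless source there are constants $k_0,c,C$ such that, whenever $k_0\le k\le n$, the mean $\mu$ and variance $\sigma^2$ of $\Delta_{n,k}$ satisfy*
$$ck\Big(1+v\ln\frac nk\Big)\le\sigma^2\le Ck\Big(1+v\ln\frac nk\Big),\qquad\big\|\mathbf P(\Delta_{n,k}=\cdot)-g_{\mu,\sigma}\big\|\le\frac C{\sqrt k}.$$

PROOF. We first prove both claims for $I=I_{k,b}$, with $\mu$ and $\sigma^2$ denoting its moments. Proposition 1 gives the upper bound on $\sigma^2$. Lemma 3 gives
$$\sigma^2\ge\mathbf P(\mathcal E)\,N(\ell^2-1)/12\ge ckL.$$

Put $\varepsilon(j)=\mathbf P(I=j,\mathcal E)-g_{\mu,\sigma}(j)$ and $\hat\varepsilon(\zeta)=\sum_j\varepsilon(j)e^{\zeta(j-\mu)}$. The Cauchy–Schwarz inequality with weights $e^{|j-\mu|/\sigma}$, followed by Parseval's identity, gives
$$\|\varepsilon\|^2\le C\sigma\sum_{\tau=\pm1/\sigma}\int_{-\pi}^\pi|\hat\varepsilon(\tau+\mathrm i\theta)|^2\,d\theta.\tag{9}$$
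It suffices to bound each integral by $C/(k\sigma)$. Write $\zeta=\tau+\mathrm i\theta$.

By Poisson summation, the transform of $g_{\mu,\sigma}$ is $e^{\sigma^2\zeta^2/2}+O(e^{-c\sigma^2})$. By Proposition 1, $\mathbf Ee^{2\tau(I-\mu)}\le C$. So, by Cauchy–Schwarz, restricting to $\mathcal E$ changes the transform of $I$ by $O(e^{-ck})$.

Let $\theta_0=k^{-1/3}/(2\sqrt L)$. For $|\theta|\le\theta_0$, Proposition 1 with $t=\zeta\sqrt L$ yields
$$|\hat\varepsilon(\zeta)|\le Ck^{-1/2}(1+|\sigma\theta|^3)e^{-\sigma^2\theta^2/2}+Ce^{-ck}.$$
As $\theta_0\le Ck^{1/6}/\sigma$, this range contributes $O(1/(k\sigma))$.

For $\theta_0<|\theta|\le\pi$, the normal term also contributes $O(1/(k\sigma))$, because $\sigma\theta_0\ge ck^{1/6}$. For the other term, Lemma 3 gives
$$\big|\mathbf E[e^{\zeta(I-\mu)};\mathcal E]\big|\le C|\chi(\theta)|^N,\qquad\chi(\theta)=\frac{\mathbf Ee^{\zeta U_1}}{\mathbf Ee^{\tau U_1}}.$$
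Since $|\tau|\ell\le C$, the function $\chi$ is the characteristic function of a law on $\{0,\dots,\ell-1\}$ whose masses lie between $c/\ell$ and $C/\ell$. Comparison with the uniform law gives
$$|\chi(\theta)|\le1-c\min\{1,\ell^2\theta^2\}\le1-ck^{-2/3}$$
in this range. Parseval's identity gives $\int_{-\pi}^\pi|\chi|^2\le C/\ell$. Hence
$$\int_{\theta_0<|\theta|\le\pi}|\chi|^{2N}\,d\theta\le\frac{Ce^{-ck^{1/3}}}{\sqrt L}\le\frac C{k\sigma}.$$
By (9), $\|\varepsilon\|\le C/\sqrt k$. Adding $\mathbf P(\mathcal E^c)$ proves the claim for $I$.

Finally, $\mathbf P(J_k\ge j)\le p_{\max}^{(k-1)j}$. By (2), passing from $k-1+I$ to $\Delta_{n,k}$ changes the probability function (in norm), the mean and the standard deviation by $O(e^{-ck})$. The normal approximant changes by $O(e^{-ck})$ in norm as well. □

We can now say when the oscillation disappears.

THEOREM 5. *Let the source be memoryless, and let $2\le k=k(n)\le n$.*

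(i) *If $k\to\infty$, or if $\mathcal R=\{1\}$, then $\Delta_{n,k}$ is locally normal.*

(ii) *The distance $\Delta_n$ between two keys is locally normal if and only if $\mathcal R=\{1\}$.*

(iii) *If $\mathcal R$ is infinite, and in particular if the source is unbiased, then $\Delta_{n,k}$ is locally normal if and only if $k\to\infty$.*

*For bits with probabilities $p\le q$, the group $\mathcal R$ is trivial exactly when $p^r=q^{r+1}$ for an integer $r\ge1$. It is infinite exactly when $p=q$ or $\ln p/\ln q$ is irrational.*

PROOF. If $k\to\infty$, apply Theorem 4. If $\mathcal R=\{1\}$, apply Theorem 3 for $k\le k_1(n)$, where $k_1(n)\to\infty$ slowly enough, and Theorem 4 for larger $k$. This proves (i).

For an unbiased source and fixed $k$, Theorem 2 shows that the largest point probability stays bounded away from zero. This settles (ii) and (iii) for such sources. Assume from now on that the source is biased.

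With $\pi_2=\sum_ap_a^2$, we have
$$\mathbf E[u^{\Omega_2}]=\frac{1-\pi_2}{1-\pi_2u^2}\ne0,$$
so (ii) follows from Theorem 3.

For (iii), suppose $k$ is constant along a subsequence. An infinite $\mathcal R$ is dense in the circle, so some $u\in\mathcal R\setminus\{1\}$ close to $1$ has $\mathbf E[u^{\Omega_k}]\ne0$. Moreover, $\omega\mapsto u_\omega$ is injective, so $|\gamma_n(u)|$ is a positive constant. By (6), local normality fails along the subsequence.

For bits with $p<q$, the span is $d=\ln(q/p)$. The group $\mathcal R$ is generated by $\exp\big(2\pi\mathrm i\ln(1/q)/\ln(q/p)\big)$, which gives the last assertions. □

**4. Discussion.** The distance between two keys is, to high accuracy, a sum of two independent depths minus twice an independent geometric variable. For unbiased bits, the geometric variable explains the factor $1-2e^{2t}$ in the denominator of the moment generating function in [2]. Theorem 2(iii) shows that the limit laws between the two envelopes of [2] form two arcs. The rate $1/n$ cannot be improved by any other family of laws indexed by the fractional part of $\lg n$, since such a family must agree with the limits along the sequences $n,2n,4n,\dots$.

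The central limit theorem of [1] does not detect the oscillating factor in (5). That factor may be numerically very close to $1$, but for bits it is absent from the law of $\Delta_n$ only for countably many biases, such as $q=(\sqrt5-1)/2$. On larger alphabets it is absent whenever the differences $\ln p_a-\ln p_{a'}$ generate a dense subgroup of $\mathbb R$. Our results thus cover the larger alphabets proposed for study in [2].

Some questions remain. We do not claim that the rate $k^{-1/2}$ in Theorem 4 is best possible. When $\mathcal R$ is finite and nontrivial and $k\ge3$ is fixed, Theorem 3 gives an exact criterion for local normality, but we have not determined whether it is ever met. Sources with memory are covered here only by Theorem 1 and Lemma 1.

## APPENDIX A

**The Poisson generating function.** We first bound exponential moments, for one depth and then for a trie with few marked keys.

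LEMMA 4. *For a memoryless source and all $\lambda>0$,*
$$\mathbf E\exp\Big(\frac{c\,|\delta(\lambda)-h^{-1}\ln(1+\lambda)|}{\sqrt{1+v\ln(1+\lambda)}}\Big)\le C.$$

PROOF. Put $\tau=(\ln\lambda-\ln\xi)_+$. Then $\delta=\delta(\lambda)$ is the first $j\ge0$ with $W_j\ge\tau$. Thus $\tau\le W_\delta\le\tau+C$ and $\delta\le C(1+\tau)$. Also $|\tau-\ln(1+\lambda)|\le|\ln\xi|+\ln2$, so
$$|h\delta-\ln(1+\lambda)|\le|W_\delta-h\delta|+|\ln\xi|+C.$$
If $v=0$, the first term on the right vanishes. If $v>0$, Hoeffding's lemma, applied to the increments of the stopped martingale $W_j-hj$, gives
$$\mathbf E[e^{s(W_\delta-h\delta)}\mid\xi]\le e^{Cs^2(1+\tau)}$$
for real $s$. Take $s=\pm c/\sqrt{1+\ln(1+\lambda)}$ with $c$ small. In both cases the claim follows from $\mathbf Ee^{|\ln\xi|/2}<\infty$. □

LEMMA 5. *There is $\eta_0>0$, depending only on the source, such that $\mathbf Ee^{\eta_0|Z_{K,B}|}\le C$ whenever $K$ and $B$ are independent Poisson variables with means $x\in(0,1]$ and $\rho x$.*

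PROOF. Condition on the trie of the $K$ marked keys. Let $w_1,\dots,w_K$ be its leaves (the empty word if $K=1$), and put $\mathcal P=\sum|w_i|$. This trie has at most $\mathcal P$ internal nodes. The variable $I_{K,B}$ is their number plus independent copies of $\delta(\rho xp(w_i))$, $i\le K$. Now
$$|h^{-1}\ln(1+\rho xp(w_i))-\kappa|\le C\big(1+|w_i|+\ln(1/x)\big),$$
and $1+v\ln(1+\rho xp(w_i))\le CL$. By Lemma 4, for small $\eta_0$ the conditional expectation of $e^{\eta_0|Z_{K,B}|}$ is at most
$$C^{K+1}x^{-C\eta_0K}e^{C\eta_0\mathcal P}.$$

Inserting the $i$th marked key raises $\mathcal P$ by at most $2(M_i+1)$, where $M_i$ is the length of its longest common prefix with an earlier key. Given the earlier keys, the event $M_i\ge j$ has probability at most
$$\min\{1,ip_{\max}^j\}\le\sqrt i\,p_{\max}^{j/2}.$$
Hence $\mathbf E[e^{C\eta_0\mathcal P}\mid K]\le C^K\sqrt{K!}$ for small $\eta_0$. The required expectation is then at most $\sum_{i\ge0}C^{i+1}x^{(1-C\eta_0)i}/\sqrt{i!}$, which is bounded. □

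PROOF OF LEMMA 2. Write $F_z=F(zx,zy;t)$ for $0<z\le1$.

*Small $z$.* Suppose $kz\le1$. Let $K,B$ be independent Poisson variables with means $kz$ and $nz$, and put
$$\Theta=(x/k)^K(y/n)^Be^{-z(x-k)-z(y-n)}.$$
Then $F_z=\mathbf E[\Theta e^{tZ_{K,B}}]$, $\mathbf E\Theta=1$, and
$$\mathbf E|\Theta|^2=\exp\big(z|x-k|^2/k+z|y-n|^2/n\big).$$
By Lemma 5 and Cauchy–Schwarz, for $|t|\le\eta_0/4$ the series defining $F$ converges absolutely and locally uniformly for all $x,y$. On $\mathcal D_{1/4}$ we have $|y-n|\le\frac54\sqrt{nk}$, so $\mathbf E|\Theta|^2\le e^2$. Therefore
$$|F_z-1|\le\mathbf E\big[|\Theta|\,|e^{tZ_{K,B}}-1|\big]\le C|t|\qquad\text{on }\mathcal D_{1/4}.\tag{10}$$

*The functional equation.* The root is counted in $I_{i,j}$ unless $i=0$ or $(i,j)=(1,0)$. Outside these two cases, the constant $(m-1)^{-1}$ makes $Z_{i,j}$ exactly the sum of its analogues in the $m$ subtrees. In the two exceptional cases, $I_{i,j}=0$ and that sum exceeds $Z_{i,j}$ by $1/\sqrt L$.

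The subtrees are independent in the Poisson model. With $t'=t/\sqrt L$, it follows that
$$F_z=\prod_aF_{p_az}+r_z,\qquad r_z=(1-e^{t'})e^{t'/(m-1)}\big(e^{-zx}+e^{-t'\kappa}zxe^{-z(x+y)}\big).\tag{11}$$
This holds for positive $x,y$, and hence for all $x,y$. We take $\eta\le h$. For $|x|\le2k$ we then have $|e^{-t'\kappa}x|\le2n$, so
$$|r_z|\le C|t|\big(e^{-z\Re x}+nze^{-z\Re(x+y)}\big).\tag{12}$$

*Part* (i). On $\mathcal D_{1/4}$ we have $\Re x\ge3k/4$ and $\Re(x+y)\ge n/2$. Thus $|r_z|\le C|t|e^{-kz/4}$.

Starting from $z=1$, split each $z$ into the pieces $p_az$, and stop when $kz\le1$. Let $\nu(z)\le kz/p_{\min}$ be the number of terminal pieces descending from $z$. We show by induction that
$$F_z=e^{G_z},\qquad|G_z|\le C_1|t|\,(2\nu(z)-1),$$
where $C_1$ is chosen large and then $\eta$ small. For terminal pieces this follows from (10). Otherwise the induction hypothesis gives $|\prod_aF_{p_az}|\ge e^{-kz/4}$, and we set
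$$G_z=\sum_aG_{p_az}+\ln\Big(1+\frac{r_z}{\prod_aF_{p_az}}\Big).$$
The last term has modulus at most $C_1|t|$. Since $m\ge2$, the induction closes. Take $G=G_1$.

*Part* (ii). Either $\big|x-|x|\big|\ge k/8$ or $\big|y-|y|\big|\ge\sqrt{nk}/8$. Use the identity $\big|x-|x|\big|^2=2|x|(|x|-\Re x)$, its analogue for $y$, and the bounds $|x|\le9k/8$ and $|y|\le9n/8$. In both cases they give $\Lambda\ge k/144$.

This time split until $z\Lambda\le1/144$, so that terminal pieces have $kz\le1$. Put
$$\Phi_z=|e^{z(x+y)}F_z|\,e^{-z(|x|+|y|)+z\Lambda/4}.$$
For a terminal piece, bound the series of $e^{z(x+y)}(F_z-1)$ term by term, and apply the second inequality of (10) at $(|x|,|y|)$. This gives
$$\Phi_z\le(e^{-z\Lambda}+C|t|)e^{z\Lambda/4}\le1+C|t|.$$

We have $|x|+|y|-\Re y\ge\Lambda/2$ and $|x|+|y|\ge\max\{3n/4,\Lambda/2\}$. Hence (11) and (12) give
$$\Phi_z\le\prod_a\Phi_{p_az}+C|t|.$$
By induction, $\Phi_1\le(1+C|t|)^{2\nu-1}$, where $\nu\le144\Lambda/p_{\min}$ is the number of terminal pieces. For small $\eta$ this is at most $e^{\Lambda/8}$, which is the claim. □

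## APPENDIX B

**Uniform components.** We prove Lemma 3. Call a word $w$ a *cell* if $p(w)\le1/k$ and its parent has probability greater than $1/k$. Every key begins with exactly one cell. Each cell has $p(w)>p_{\min}/k$, and there are between $k$ and $k/p_{\min}$ cells.

Let $K_w$ and $B_w$ count the marked and unmarked keys in $w$. Given all these counts, $I_{k,b}$ is a constant plus a sum of independent copies of $I_{K_w,B_w}$, one for each cell.

Fix a large constant $\rho_0$. If $\rho\le\rho_0$, call $w$ *useful* when $(K_w,B_w)=(2,0)$. If $\rho>\rho_0$, call it useful when $K_w=1$ and $p_{\min}\rho/4\le B_w\le2\rho$.

We claim that, for a common $\ell\ge2$ of order $\sqrt L$, the variable of each useful cell gives mass at least $c/\ell$ to each of $\ell$ consecutive integers. For $\rho\le\rho_0$ this holds with $\ell=2$, because $I_{2,0}=1+J_2$.

For $\rho>\rho_0$, put $j=B_w$. For fixed $A>0$ and $j\ge2e^A$, the mean value theorem gives
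$$\mathbf P(I_{1,j}=i)=\mathbf E\big[(1-e^{-W_i})^j-(1-e^{-W_{i-1}})^j\big]\ge c_A\,\mathbf P(|W_{i-1}-\ln j|\le A),$$
with $c_A>0$. If $v=0$, take $A=h$; the last probability is then $1$ for two consecutive values of $i$.

If $v>0$, the Berry–Esseen theorem ([4], Section XVI.5) shows that the distribution function of $W_i$ is uniformly within $C/\sqrt i$ of that of $N(ih,iv)$. For $j$ large in terms of $A$, the last probability is therefore at least $(cA-C)/\sqrt{\ln j}$ whenever $|i-h^{-1}\ln j|\le\sqrt{\ln j}$. Choose $A$ large, and then $\rho_0$ large. Since $\ln j=\ln\rho+O(1)$, the claim follows.

Next we show that at least $ck$ cells are useful, except with probability $O(e^{-ck})$. Replace $k$ and $b$ by independent Poisson variables with those means. The cells become independent, and each is useful with probability at least $c$. By Chernoff's bound, the failure probability is at most $e^{-c_1k}$ for some $c_1>0$. Conditioning on the two totals costs a factor of at most $Cn$, which suffices when $n\le e^{c_1k/2}$.

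If $n>e^{c_1k/2}$, then $\rho>\rho_0$ for large $k$. By Chebyshev's inequality and a union bound, all the $B_w$ lie in the required range except with probability $O(k/\rho)=O(e^{-ck})$. Only the marked keys then need to be poissonized, at the cost of a factor $C\sqrt k$.

By the claim, the variable of a useful cell can be generated with the help of an independent coin, of fixed positive success probability, so that on success it is uniform on $\ell$ consecutive integers. For a small constant $c_2$, let $\mathcal E$ be the event that at least $N=\lceil c_2k\rceil$ useful cells have successful coins. Chernoff's bound gives $\mathbf P(\mathcal E^c)\le Ce^{-ck}$.

On $\mathcal E$, take the first $N$ such cells in a fixed order, and subtract from their variables the left endpoints of their intervals. The resulting $U_1,\dots,U_N$ are independent and uniform on $\{0,\dots,\ell-1\}$. They are also independent of the counts, the coins and the variables of the other cells. □
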